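\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\calA{\mathcal{A}}
\newcommand\calH{\mathcal{H}}
\newcommand\calL{\mathcal{L}}
\newcommand\calS{\mathcal{S}}
\newcommand\SBVy{\overline{SBV}^p_y}
\newcommand\loc{\mathrm{loc}}
\newcommand\dist{\mathrm{dist}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\wstar{\overset{\ast}{\rightharpoonup}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large A short proof of deformation concentration for\\[1mm]
martensitic microstructures at low volume fraction}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Conti, Diermeier and Zwicknagl determined the $\Gamma$-limit of a Kohn-M\"uller type energy as the volume fraction of one martensitic variant tends to zero. The limit is a Mumford-Shah type functional on functions which jump only upwards and only across horizontal sets. We give a short, self-contained proof of their theorem, for all exponents $p\in(1,\infty)$. The density result, which was the hard part, is obtained from one explicit interpolation between finitely many vertical slices. It requires neither blow-up nor covering arguments.
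\end{abstract}

\section{Introduction}
Let $Q:=(0,1)^2$, with coordinates $(x,y)$, and let $p\in(1,\infty)$, $\sigma>0$ and $\theta\in(0,1/2]$. We study the functional
\begin{equation}\label{eq:Etheta}
E^p_{\sigma,\theta}(u):=\int_Q|\partial_1u|^p+\min\Big\{|\partial_2u|^p,\ \Big|\partial_2u-\frac1\theta\Big|^p\Big\}\dd x\dd y+\sigma\theta|D^2u|(Q)
\end{equation}
on the set
\[
\calA:=\{u\in W^{1,p}(Q):\ \partial_1u,\ \partial_2u\in BV(Q),\ u(0,y)=y\},
\]
and extend it by $+\infty$ to the rest of $L^1(Q)$. As $\theta\to0$, the layers in which $\partial_2u\approx1/\theta$ collapse to jumps, and each of the two sides of a layer costs $\sigma$ per unit length. This leads to the space
\begin{align*}
\SBVy:=\{u\in SBV_\loc(Q):\ &\nabla u\in L^p(Q;\R^2),\ u(0,y)=y,\\
&[u]\nu_u\in[0,\infty)e_2\ \ \calH^1\text{-a.e.\ on }J_u\}
\end{align*}
and to the functional
\begin{equation}\label{eq:E}
E^p_\sigma(u):=\begin{cases}
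\displaystyle\int_Q(|\partial_1u|^p+|\partial_2u|^p)\dd x\dd y+2\sigma\calH^1(J_u)&\text{if }u\in\SBVy,\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
Our purpose is to give a simpler proof of the following result of Conti, Diermeier and Zwicknagl \cite[Theorem 1.2]{CDZ} (see also \cite{Diermeier}). We write $Q_\delta:=(0,1)\times(\delta,1-\delta)$.

\begin{theorem}\label{th:main}
Let $\theta_k\to0$.
\begin{itemize}
\item[(i)] {\em Compactness.} If $u_k\in\calA$ and $\sup_kE^p_{\sigma,\theta_k}(u_k)<\infty$, then a subsequence converges to some $u\in\SBVy$, strongly in $L^1(Q)$ and weakly-$\ast$ in $BV(Q_\delta)$ for every $\delta\in(0,1/2)$.
\item[(ii)] {\em Lower bound.} If $u_k\in\calA$, $u\in\SBVy$ and $u_k\to u$ in $L^1(Q)$, then
$E^p_\sigma(u)\le\liminf_{k}E^p_{\sigma,\theta_k}(u_k)$.
\item[(iii)] {\em Upper bound.} For every $u\in\SBVy$ there are $u_k\in\calA$ with $u_k\to u$ in $L^1(Q)$ and $E^p_{\sigma,\theta_k}(u_k)\to E^p_\sigma(u)$.
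\end{itemize}
\end{theorem}

For $p=2$, the functional \eqref{eq:Etheta} is a rescaled version of the model of Kohn and M\"uller \cite{KM92,KM94} for twinned martensite next to an austenite interface, here $\{x=0\}$. The parameter $\theta$ is the volume fraction of the minority variant. The scaling laws in \cite{Conti,Zwicknagl} and \cite[Theorem 1.1]{CDZ} indicate a transition from uniform to branched states, and fixing $\sigma$ places the model at this transition.

The difficulty in Theorem \ref{th:main} is part (iii). Recovery sequences are easy to write down if $u$ jumps on finitely many horizontal segments, but one has to show that such functions are dense in energy. General density theorems in $SBV$, such as \cite{CT,DFP,CFI}, are not designed to preserve the direction and the sign of the jumps. The proof in \cite[Section 4.2]{CDZ} uses a blow-up along the jump set, three different constructions on small squares, a Poincar\'e inequality for functions with jumps, and an iteration over the overlapping families of a Whitney covering. A separate lemma then smooths the result on both sides of each segment. Approximation with jump normals in a prescribed set of directions was later studied by Lazzaroni, Wozniak and Zeppieri \cite{LWZ}. None of these results is used below.

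Instead, we cut $Q$ into columns of width $h$, and in each column we interpolate between two vertical slices of $u$. Convex combinations automatically respect the direction and the sign of the jumps. Affine interpolation gives the right bulk energy, but it can double the length of the jump set. Switching from one slice to the next within a fraction $\lambda$ of the column increases this length at most by a factor $1+\lambda$, but it multiplies the $\partial_1$-term by $\lambda^{1-p}$. We therefore use the fast profile at the heights where one of the two slices jumps, and return to the affine profile within a vertical distance $h$. The region where the interpolation is not affine has area $O(h)$. Hence the additional bulk energy vanishes as $h\to0$, simply because $|\partial_1u|^p$ is integrable. The resulting function is the sum of a Sobolev function and finitely many explicit steps, so that smoothing it is immediate.

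Several ingredients are borrowed. Choosing a grid by averaging over its translations is a familiar device from the work of Gobbino \cite{Gobbino} and Chambolle \cite{Chambolle}. A fast transition between two slices appears in \cite[Proposition 4.9]{CDZ}, in small squares where the jump set is close to a single curve. The replacement of a jump by a thin layer is that of \cite[Proposition 4.2]{CDZ}. For (i) and (ii) we keep the slicing strategy of \cite[Proposition 3.1]{CDZ}, and shorten it by a weighted estimate and by considering the atoms of a limit measure in place of level sets. The new point is the height-dependent profile \eqref{eq:T}, which makes one global construction sufficient. It is adapted to the setting of Theorem \ref{th:main}. We do not reprove the density theorem for general Lipschitz domains \cite[Theorem 4.11]{CDZ}, which is not needed here.

Section \ref{sec:notation} recalls the facts on slicing that we use. Parts (i) and (ii) of Theorem \ref{th:main} are proved in Section \ref{sec:lb}, and part (iii) in Section \ref{sec:ub}. The latter contains the recovery sequence for functions with finitely many steps (Subsection \ref{sec:layers}) and the density result (Subsection \ref{sec:density}).

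\section{Notation and basic facts}\label{sec:notation}
From now on $p$ and $\sigma$ are fixed, and we abbreviate $E_\theta:=E^p_{\sigma,\theta}$, $E:=E^p_\sigma$ and $W_\theta(t):=\min\{|t|^p,|t-1/\theta|^p\}$. Note that
\begin{equation}\label{eq:W}
W_\theta(t)=|t|^p\qquad\text{for }t\le 1/(2\theta).
\end{equation}
We write $t^\pm:=\max\{\pm t,0\}$, and $\chi_A$, $|A|$ and $\#A$ for the characteristic function, the Lebesgue measure and the cardinality of a set $A$. For $BV$ functions we follow \cite{AFP}. Thus $\nabla u=(\partial_1u,\partial_2u)$ is the density of the absolutely continuous part of $Du=(D_1u,D_2u)$, $J_u$ is the jump set, $\nu_u$ its normal and $[u]$ the jump. In one variable, $w'$ is the density of the absolutely continuous part of $Dw$, and $[w](z):=w(z+)-w(z-)$.

If $u\in\calA$ or $u\in\SBVy$, then $D_1u=\partial_1u\,\calL^2$ with $\partial_1u\in L^p(Q)$. Almost every horizontal slice is therefore in $W^{1,p}((0,1))$, and the boundary condition amounts to
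\begin{equation}\label{eq:horizontal}
u(x,y)=y+\int_0^x\partial_1u(\xi,y)\dd\xi .
\end{equation}
In particular $u\in L^p(Q)$. We always use the representative for which \eqref{eq:horizontal} holds for almost every $y$ and all $x$.

Vertical slices are denoted by $u^x:=u(x,\cdot)$. We need the following standard facts \cite[Theorems 2.71, 3.103, 3.107 and 3.108]{AFP}. Let $u\in BV_\loc(Q)$. For almost every $x$ one has $u^x\in BV_\loc((0,1))$, $(u^x)'=\partial_2u(x,\cdot)$, $J_{u^x}=\{y:(x,y)\in J_u\}$, and $[u^x]=([u]\nu_u\cdot e_2)(x,\cdot)$ on this set. Moreover $|D_2u|(Q)=\int_0^1|Du^x|((0,1))\dd x$, the same identity holds for the Cantor parts, and
\[
\int_0^1\#\{y:(x,y)\in S\}\dd x=\int_S|\nu_u\cdot e_2|\dd\calH^1\qquad\text{for Borel sets }S\subset J_u.
\]

We introduce two energies for slices. For $w\in W^{1,p}((0,1))$ with $w'\in BV((0,1))$ let
\[
F_\theta(w):=\int_0^1W_\theta(w')\dd y+\sigma\theta|Dw'|((0,1)).
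\]
If $w$ is of class $W^{1,p}$ on each interval of a finite partition of $(0,1)$ and $[w]\ge0$, let
\[
F(w):=\int_0^1|w'|^p\dd y+2\sigma\,\#J_w ,
\]
and set $F(w):=+\infty$ for all other $w\in L^1((0,1))$. Slicing $u$ and $\partial_2u$ gives
\begin{equation}\label{eq:slicetheta}
E_\theta(u)\ge\int_Q|\partial_1u|^p\dd x\dd y+\int_0^1F_\theta(u^x)\dd x\qquad\text{for }u\in\calA.
\end{equation}
Next, suppose that $u\in BV_\loc(Q)$ satisfies \eqref{eq:horizontal} with $\partial_1u\in L^p(Q)$. Then $D_1u$ has no singular part, and so $\nu_u=\pm e_2$ $\calH^1$-almost everywhere on $J_u$. By the facts above, $\calH^1(J_u)=\int_0^1\#J_{u^x}\dd x$. They also show that $u$ has no Cantor part and satisfies $[u]\nu_u\in[0,\infty)e_2$ if and only if almost every $u^x$ has no Cantor part and no negative jump. Consequently
\begin{equation}\label{eq:slice}
E(u)=\int_Q|\partial_1u|^p\dd x\dd y+\int_0^1F(u^x)\dd x ,
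\end{equation}
where both sides may be infinite.

Finally, let $w\in W^{1,p}((0,1))$. We write $|w'|=w'+2(w')^-$, integrate the first term by parts against $y(1-y)$, and use \eqref{eq:W} and H\"older's inequality for the second. This yields
\begin{equation}\label{eq:weighted}
\int_0^1y(1-y)|w'|\dd y\le\|w\|_{L^1((0,1))}+\Big(\int_0^1W_\theta(w')\dd y\Big)^{1/p}.
\end{equation}

\section{Compactness and lower bound}\label{sec:lb}
Parts (i) and (ii) of Theorem \ref{th:main} follow from the next statement. For (ii), one applies it to a subsequence that realizes the lower limit, if this is finite.

\begin{proposition}\label{prop:lb}
Let $\theta_k\to0$ and $u_k\in\calA$ with $E_{\theta_k}(u_k)\le M$. Then there is $u\in\SBVy$ such that, along a subsequence, $u_k\to u$ in $L^1(Q)$, $u_k\wstar u$ in $BV(Q_\delta)$ for all $\delta\in(0,1/2)$, and $E(u)\le\liminf_kE_{\theta_k}(u_k)$.
\end{proposition}
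\begin{proof}
{\em Step 1: Compactness.} The functions $\partial_1u_k$ are bounded in $L^p(Q)$, and by \eqref{eq:horizontal} so are the $u_k$. Integrating \eqref{eq:weighted} in $x$ gives
\[
\int_Qy(1-y)|\partial_2u_k|\dd x\dd y\le\|u_k\|_{L^1(Q)}+M^{1/p}.
\]
Thus $u_k$ is bounded in $W^{1,1}(Q_\delta)$ for every $\delta$. A diagonal subsequence converges to some $u\in BV_\loc(Q)$, weakly-$\ast$ in $BV(Q_\delta)$ and strongly in $L^1(Q_\delta)$ for every $\delta$. The $L^p$ bound gives $\|u_k\|_{L^1(Q\setminus Q_\delta)}\le C\delta^{1-1/p}$, so that $u_k\to u$ in $L^1(Q)$. Further, $\partial_1u_k\rightharpoonup D_1u$ in $L^p(Q)$, and \eqref{eq:horizontal} passes to the weak limit.

{\em Step 2: Lower bound.} Along a further subsequence, $u_k^x\to u^x$ in $L^1((0,1))$ for almost every $x$. Lemma \ref{lem:1d} below and Fatou's lemma give
\[
\int_0^1F(u^x)\dd x\le\liminf_{k\to\infty}\int_0^1F_{\theta_k}(u_k^x)\dd x .
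\]
We add the inequality $\|\partial_1u\|^p_{L^p(Q)}\le\liminf_k\|\partial_1u_k\|^p_{L^p(Q)}$. By \eqref{eq:slicetheta} and \eqref{eq:slice} we obtain $E(u)\le\liminf_kE_{\theta_k}(u_k)\le M$. In particular $u\in\SBVy$.
\end{proof}

\begin{lemma}[One-dimensional lower bound]\label{lem:1d}
Let $\theta_k\to0$, and let $w_k\in W^{1,p}((0,1))$ with $w_k'\in BV((0,1))$ converge to $w$ in $L^1((0,1))$. Then $F(w)\le\liminf_kF_{\theta_k}(w_k)$.
\end{lemma}
\begin{proof}
We may assume that $F_{\theta_k}(w_k)$ has a finite limit. Let $f_k$ be the left-continuous representative of $\theta_kw_k'$. By \eqref{eq:weighted}, $f_k\to0$ in $L^1_\loc((0,1))$. Passing to a subsequence, we have $f_k\to0$ and $w_k\to w$ almost everywhere, and $|Df_k|\wstar\mu$ for a finite measure $\mu$ on $(0,1)$. We claim that for $z\in(0,1)$ and $t>0$
\begin{equation}\label{eq:atom}
\mu(\{z\})<2t\quad\Longrightarrow\quad f_k\le t\ \text{ on a fixed neighbourhood of $z$, for large $k$.}
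\end{equation}
Indeed, choose $0<a<z<b<1$ with $\mu([a,b])<2t$, $f_k(a)\to0$ and $f_k(b)\to0$. On $(a,b)$ we have $2f_k\le f_k(a)+f_k(b)+|Df_k|([a,b])$, and the upper limit of the right-hand side is at most $\mu([a,b])$.

The set $Z:=\{z:\mu(\{z\})\ge1\}$ is finite. By \eqref{eq:atom} with $t=1/2$ and \eqref{eq:W}, on any compact subset of $(0,1)\setminus Z$ we have $W_{\theta_k}(w_k')=|w_k'|^p$ for large $k$. Weak lower semicontinuity and exhaustion show that $w\in W^{1,p}((0,1)\setminus Z)$, with
\begin{equation}\label{eq:1dbulk}
\int_0^1|w'|^p\dd y\le\liminf_{k\to\infty}\int_0^1W_{\theta_k}(w_k')\dd y .
\end{equation}
If $\mu(\{z\})<2$, then \eqref{eq:atom} applies with some $t<1$. Near $z$ we then have $W_{\theta_k}(w_k')\ge(1-t)^p|w_k'|^p$ for large $k$, so $w$ is of class $W^{1,p}$ near $z$. Hence $\mu(\{z\})\ge2$ for all $z\in J_w$, and
\begin{equation}\label{eq:1djump}
2\,\#J_w\le\mu((0,1))\le\liminf_{k\to\infty}\theta_k|Dw_k'|((0,1)).
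\end{equation}
Finally, $(w_k')^-$ is bounded in $L^p$ by \eqref{eq:W}. Thus $w_k(b)-w_k(a)\ge-C(b-a)^{1-1/p}$ for $a<b$, with $C$ independent of $k$. The same bound holds for $w$ at almost all $a<b$, which gives $[w]\ge0$. The assertion now follows from \eqref{eq:1dbulk} and \eqref{eq:1djump}.
\end{proof}

\section{Upper bound}\label{sec:ub}
We work with the class $\calS$ of all functions of the form
\begin{equation}\label{eq:S}
v(x,y)=g(x,y)+\sum_{z\in Z}a_z(x)\chi_{(z,1)}(y).
\end{equation}
Here $Z\subset(0,1)$ is finite, $g\in W^{1,p}(Q)$ satisfies $g(0,y)=y$, and each $a_z:[0,1]\to[0,\infty)$ is continuous and piecewise affine, with finitely many pieces and $a_z(0)=0$. Every such $v$ belongs to $\SBVy$, and
\begin{equation}\label{eq:JS}
\calH^1(J_v)=\sum_{z\in Z}|\{a_z>0\}| .
\end{equation}
Given $\theta_k\to0$, the upper $\Gamma$-limit is
\[
E^+(u):=\inf\Big\{\limsup_{k\to\infty}E_{\theta_k}(u_k):\ u_k\to u\text{ in }L^1(Q)\Big\}.
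\]
By the usual diagonal argument, the infimum is attained and $E^+$ is lower semicontinuous in $L^1(Q)$ \cite[Propositions 6.8 and 8.1]{DalMaso}.

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
If $E(u)=\infty$, take any $u_k\in y+C_c^\infty(Q)$ with $u_k\to u$ in $L^1(Q)$ and apply part (ii). If $E(u)<\infty$, Theorem \ref{th:density} below provides $v_j\in\calS$ with $v_j\to u$ in $L^1(Q)$ and $\limsup_jE(v_j)\le E(u)$. By Proposition \ref{prop:layers},
\[
E^+(u)\le\liminf_{j\to\infty}E^+(v_j)\le\liminf_{j\to\infty}E(v_j)\le E(u).
\]
A sequence attaining $E^+(u)$ lies in $\calA$ after changing finitely many terms, and by part (ii) its energies converge to $E(u)$.
\end{proof}

\subsection{Functions with finitely many steps}\label{sec:layers}
Each step in \eqref{eq:S} is replaced by a ramp of slope $1/\theta$.

\begin{proposition}\label{prop:layers}
For every $v\in\calS$ one has $E^+(v)\le E(v)$.
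\end{proposition}
\begin{proof}
For fixed $a_z$, the energy $E(v)$ is a continuous function of $g\in W^{1,p}(Q)$. Moreover, $g$ is a limit in $W^{1,p}(Q)$ of functions in $C^\infty(\overline Q)$ that equal $y$ on $\{x=0\}$. To see this, extend $g-y$ to an odd function of $x$, approximate it by smooth functions, and take their odd parts. Since $E^+$ is lower semicontinuous, we may assume that $g\in C^\infty(\overline Q)$. In this proof $C$ may depend on $v$, $p$ and $\sigma$, but not on $\theta$. Set
\[
v_\theta:=g+\sum_{z\in Z}m_z,\qquad m_z(x,y):=\min\Big\{a_z(x),\ \frac{(y-z)^+}{\theta}\Big\}.
\]
Each $m_z$ is continuous and piecewise affine and vanishes on $\{x=0\}$, so $v_\theta\in\calA$.

For small $\theta$ the layers $L_z:=\{z<y<z+\theta a_z(x)\}$ are disjoint subsets of $Q$, of total area at most $C\theta$. Outside them, $v_\theta=v$ and $\nabla v_\theta=\nabla v$ almost everywhere. Inside them, $|v_\theta-v|$, $|\partial_1v_\theta|$ and $|\partial_2v_\theta-1/\theta|$ are bounded by $C$. Hence $v_\theta\to v$ in $L^1(Q)$ and
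\[
\int_Q|\partial_1v_\theta|^p+W_\theta(\partial_2v_\theta)\dd x\dd y\le\int_Q(|\partial_1v|^p+|\partial_2v|^p)\dd x\dd y+C\theta .
\]
The gradient of $m_z$ equals $0$ for $y<z$, $e_2/\theta$ in $L_z$, and $a_z'e_1$ for $y>z+\theta a_z(x)$. It jumps by at most $1/\theta+C$ across the lower and the upper boundary of $L_z$, each of which has length at most $|\{a_z>0\}|+C\theta$. Its only other jumps lie on the finitely many vertical segments above the kinks of $a_z$, and are bounded by $C$. Therefore
\[
\theta|D^2m_z|(Q)\le2|\{a_z>0\}|+C\theta .
\]
With $|D^2g|(Q)\le C$ and \eqref{eq:JS} we conclude that $E_\theta(v_\theta)\le E(v)+C\theta$.
\end{proof}

\subsection{Density}\label{sec:density}
It remains to approximate a general function of finite energy by elements of $\calS$.

\begin{theorem}[Approximation by finitely many steps]\label{th:density}
If $E(u)<\infty$, then there are $v_j\in\calS$ with $v_j\to u$ in $L^1(Q)$ and $\limsup_jE(v_j)\le E(u)$.
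\end{theorem}
\begin{proof}
Fix $\lambda\in(0,1)$. For $n\in\N$ and $h:=1/n$ we construct $v=v_n\in\calS$ such that
\begin{equation}\label{eq:goal}
v_n\to u\ \text{ in }L^1(Q),\qquad\limsup_{n\to\infty}E(v_n)\le(1+\lambda)E(u).
\end{equation}
The theorem then follows by taking a diagonal sequence as $\lambda\to0$. We extend $u$ by $u(x,y):=y$ for $x<0$. Then $\partial_1u=0$ there, and \eqref{eq:horizontal} remains valid.

{\em Step 1: Choice of the slices.} Since
\[
\int_0^1h\sum_{i=1}^nF\big(u^{(i-\rho)h}\big)\dd\rho=\int_0^1F(u^x)\dd x,
\]
there is $\rho\in(0,1)$ for which the integrand on the left does not exceed the right-hand side. For $i=0,\dots,n$ set $x_i:=(i-\rho)h$ and $w_i:=u^{x_i}$. As $x_0<0$, we have $w_0(y)=y$ and $F(w_0)=1$. Therefore
\begin{equation}\label{eq:goodgrid}
\frac h2\sum_{i=1}^n\big(F(w_{i-1})+F(w_i)\big)\le\int_0^1F(u^x)\dd x+\frac h2 .
\end{equation}
In particular, each $w_i$ is piecewise of class $W^{1,p}$, with finitely many jumps, all of them positive. By \eqref{eq:horizontal} and Jensen's inequality, the difference quotients $d_i:=(w_i-w_{i-1})/h$ satisfy
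\begin{equation}\label{eq:jensen}
h|d_i(y)|^p\le\int_{x_{i-1}}^{x_i}|\partial_1u(\xi,y)|^p\dd\xi\qquad\text{for almost every }y.
\end{equation}

{\em Step 2: Interpolation.} Let $\tau:[0,1]\to[0,1]$ be equal to $0$ on $[0,\frac{1-\lambda}2]$, equal to $1$ on $[\frac{1+\lambda}2,1]$, and affine in between. For $i=1,\dots,n$ let
\[
Z_i:=J_{w_{i-1}}\cup J_{w_i},\qquad\phi_i(y):=\Big(1-\frac{\dist(y,Z_i)}h\Big)^+,
\]
with $\phi_i:=0$ if $Z_i$ is empty, and let $B_i:=\{y\in(0,1):\phi_i(y)>0\}$. Then $|B_i|\le2h\,\#Z_i$, and both $\phi_i$ and $h|\phi_i'|$ are bounded by $\chi_{B_i}$ almost everywhere. We define
\begin{equation}\label{eq:T}
T_i(s,y):=(1-\phi_i(y))\,s+\phi_i(y)\,\tau(s),\qquad s\in[0,1].
\end{equation}
This function is Lipschitz continuous and takes values in $[0,1]$. For every $y$ it satisfies
\begin{equation}\label{eq:Tprop}
T_i(0,y)=0,\qquad T_i(1,y)=1,\qquad\int_0^1T_i(s,y)\dd s=\frac12 .
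\end{equation}
In the $i$-th column, that is, for $x=(i-1+s)h$ with $s\in[0,1]$, we set
\begin{equation}\label{eq:v}
v(x,y):=\big(1-T_i(s,y)\big)\,w_{i-1}(y)+T_i(s,y)\,w_i(y).
\end{equation}
The definitions in adjacent columns agree on the common side, and $v(0,y)=y$. In the $i$-th column, the points $x$, $x_{i-1}$ and $x_i$ all lie in $[(i-2)h,ih]$. Hence \eqref{eq:horizontal} gives $|v-u|(x,y)\le\int_{(i-2)h}^{ih}|\partial_1u(\xi,y)|\dd\xi$ there, and
\begin{equation}\label{eq:L1}
\|v-u\|_{L^1(Q)}\le2h\|\partial_1u\|_{L^1(Q)} .
\end{equation}

{\em Step 3: The jump set.} Let $Z:=\bigcup_iZ_i$. The lines $x=ih$ and $y=z$, $z\in Z$, cut $Q$ into finitely many rectangles. On each of them $v$ is of class $W^{1,p}$ and has a continuous extension to the closure. There is no jump across the vertical lines. In the $i$-th column, the jump across $y=z$ is
\[
a_z(x):=(1-\tau(s))\,[w_{i-1}](z)+\tau(s)\,[w_i](z).
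\]
Indeed, $T_i(s,z)=\tau(s)$ if $z\in Z_i$, and otherwise neither slice jumps at $z$. The function $a_z$ is nonnegative, piecewise affine and continuous on $[0,1]$, with $a_z(ih)=[w_i](z)$. In particular $a_z(0)=0$. The function $g:=v-\sum_{z\in Z}a_z(x)\chi_{(z,1)}(y)$ has matching traces on all the lines, so $g\in W^{1,p}(Q)$ and $v\in\calS$. Both $\{\tau<1\}$ and $\{\tau>0\}$ have length $(1+\lambda)/2$. Thus \eqref{eq:JS} gives
\begin{equation}\label{eq:jump}
\calH^1(J_v)\le(1+\lambda)\,\frac h2\sum_{i=1}^n\big(\#J_{w_{i-1}}+\#J_{w_i}\big).
\end{equation}

{\em Step 4: The gradient.} Differentiating \eqref{eq:v} away from the lines, we find $\nabla v=G+R$, where in the $i$-th column
\[
G:=\begin{pmatrix}d_i\\(1-T_i)\,w_{i-1}'+T_i\,w_i'\end{pmatrix},\qquad
R:=d_i\begin{pmatrix}\phi_i(y)\,(\tau'(s)-1)\\h\phi_i'(y)\,(\tau(s)-s)\end{pmatrix}.
\]
We use the norm $\|G\|:=\big(\int_Q(|G_1|^p+|G_2|^p)\dd x\dd y\big)^{1/p}$. We estimate $G_1$ by \eqref{eq:jensen}. For $G_2$ we use $|G_2|^p\le(1-T_i)|w_{i-1}'|^p+T_i|w_i'|^p$ and integrate first in $s$, recalling \eqref{eq:Tprop}. This gives
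\begin{equation}\label{eq:G}
\|G\|^p\le\int_Q|\partial_1u|^p\dd x\dd y+\frac h2\sum_{i=1}^n\int_0^1\big(|w_{i-1}'|^p+|w_i'|^p\big)\dd y .
\end{equation}
Both components of $R$ are bounded by $\lambda^{-1}|d_i|\chi_{B_i}(y)$. Using \eqref{eq:jensen} once more,
\[
\|R\|^p\le\frac2{\lambda^p}\int_B|\partial_1u|^p\dd x\dd y,\qquad\text{where }B:=\bigcup_{i=1}^n(x_{i-1},x_i)\times B_i .
\]
By \eqref{eq:goodgrid} and \eqref{eq:slice},
\[
|B|\le2h^2\sum_{i=1}^n\big(\#J_{w_{i-1}}+\#J_{w_i}\big)\le\frac{2h}\sigma\big(E(u)+1\big).
\]
Since $|\partial_1u|^p$ is a fixed integrable function and $\lambda$ is fixed, $\|R\|\to0$ as $n\to\infty$.

{\em Step 5: Conclusion.} We add \eqref{eq:G} and $2\sigma$ times \eqref{eq:jump}, and use \eqref{eq:goodgrid} and \eqref{eq:slice} to obtain
\[
\|G\|^p+2\sigma\calH^1(J_v)\le(1+\lambda)\Big(E(u)+\frac h2\Big).
\]
In particular $\|G\|$ is bounded, so that $\|G+R\|^p-\|G\|^p\to0$. Since $E(v)=\|G+R\|^p+2\sigma\calH^1(J_v)$, this and \eqref{eq:L1} prove \eqref{eq:goal}.
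\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, {\em Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Chambolle} A.~Chambolle, {\em An approximation result for special functions with bounded deformation}, J. Math. Pures Appl., 83 (2004), pp.~929--954.

\bibitem{Conti} S.~Conti, {\em A lower bound for a variational model for pattern formation in shape-memory alloys}, Contin. Mech. Thermodyn., 17 (2006), pp.~469--476.

\bibitem{CDZ} S.~Conti, J.~Diermeier, and B.~Zwicknagl, {\em Deformation concentration for martensitic microstructures in the limit of low volume fraction}, Calc. Var. Partial Differential Equations, 56 (2017), article 16. Statement numbers refer to the version of December 2015, arXiv:1512.07023.

\bibitem{CFI} S.~Conti, M.~Focardi, and F.~Iurlano, {\em Approximation of $SBV$ functions with possibly infinite jump set}, J. Funct. Anal., 288 (2025), article 110686.

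\bibitem{CT} G.~Cortesani and R.~Toader, {\em A density result in $SBV$ with respect to non-isotropic energies}, Nonlinear Anal., 38 (1999), pp.~585--604.

\bibitem{DalMaso} G.~Dal~Maso, {\em An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

\bibitem{DFP} G.~De~Philippis, N.~Fusco, and A.~Pratelli, {\em On the approximation of $SBV$ functions}, Rend. Lincei Mat. Appl., 28 (2017), pp.~369--413.

\bibitem{Diermeier} J.~Diermeier, {\em Analysis of martensitic microstructures in shape-memory-alloys: A low volume-fraction limit}, PhD thesis, Universit\"at Bonn, 2016.

\bibitem{Gobbino} M.~Gobbino, {\em Finite difference approximation of the Mumford-Shah functional}, Comm. Pure Appl. Math., 51 (1998), pp.~197--228.

\bibitem{KM92} R.~V. Kohn and S.~M\"uller, {\em Branching of twins near an austenite-twinned-martensite interface}, Phil. Mag. A, 66 (1992), pp.~697--715.

\bibitem{KM94} R.~V. Kohn and S.~M\"uller, {\em Surface energy and microstructure in coherent phase transitions}, Comm. Pure Appl. Math., 47 (1994), pp.~405--435.

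\bibitem{LWZ} G.~Lazzaroni, P.~Wozniak, and C.~I. Zeppieri, {\em Strong approximation of $SBV$ functions with prescribed jump direction}, preprint, 2023, cvgmt paper 6064.

\bibitem{Zwicknagl} B.~Zwicknagl, {\em Microstructures in low-hysteresis shape memory alloys: scaling regimes and optimal needle shapes}, Arch. Ration. Mech. Anal., 213 (2014), pp.~355--421.
\end{thebibliography}

\end{document}
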